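\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,times,a4wide}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hf}{{\mathcal H}_{\Phi}}
\newcommand{\vL}{\varphi_{\Lambda}}

\title{Free interpolation in arbitrary Hardy-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the free interpolating sequences of the Hardy-Orlicz space associated with an arbitrary strongly convex function $\vp$. No growth or regularity condition is imposed. The criterion involves sums of Poisson kernels and the function $\vp\circ(\vp')^{-1}$. It contains the two descriptions known so far, by the Carleson condition and by harmonic majorants, and it gives the exact range of each. The Carleson condition is necessary if and only if $\vp$ satisfies the $V_2$-condition, which answers questions of Hartmann. A description by harmonic majorants exists if and only if $1+\vp/\vp'$ is almost increasing. For $\vp(t)=e^{t^\alpha}$, $0<\alpha<1$, the criterion reduces to the convergence of an explicit series.
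\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a linear space of holomorphic functions on the unit disk $\DD$. A sequence $\Lambda$ of distinct points of $\DD$ is \emph{free interpolating} for $X$, written $\Lambda\in\Int X$, when the trace $X|\Lambda$ is \emph{ideal}, that is, stable under multiplication by bounded sequences. Our spaces lie in the Smirnov class $N^+$, so we consider only Blaschke sequences. Let $b_\mu$ be the Blaschke factor vanishing at $\mu$, put $B_\Lambda=\prod_{\mu\in\Lambda}b_\mu$ and $B_\lambda=B_{\Lambda\setminus\{\lambda\}}$, and set
\[
 \vL(\lambda)=\log\frac1{|B_\lambda(\lambda)|},\qquad\lambda\in\Lambda .
\]
We write $m$ for normalized Lebesgue measure on $\T$, $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ for the Poisson kernel, and $P[w]$ for the Poisson integral of $w$. Inequalities involving $\vL$ are understood to hold on $\Lambda$.

The interpolating sequences for $H^\infty$ are described by the \emph{Carleson condition} $\sup\vL<\infty$ \cite{Ca}. At the other end of the scale, Hartmann, Massaneda, Nicolau and Thomas \cite{HMNT} showed that $\Lambda\in\Int N^+$ exactly when $\vL\le P[w]$ for some $w\in L^1$. The Hardy-Orlicz spaces lie in between. Call $\vp:\R\to[0,\infty)$ \emph{strongly convex} if it is convex, nondecreasing and $\vp(t)/t\to\infty$ as $t\to+\infty$. With $\Phi=\vp\circ\log$, put
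\[
 \hf=\Big\{f\in N^+:\int_\T\Phi(|f|/k)\,dm<\infty\text{ for some }k>0\Big\}.
\]
Earlier work uses the following conditions, each required for large $t$:
\begin{align*}
 \tilde\Delta_2&:\ \vp(t+2)\le C\vp(t), & V_2&:\ \vp(t+a)\ge2\vp(t)\ \text{ for some }a>0,\\
 \Delta_2&:\ \vp(2t)\le C\vp(t), & \nabla_2&:\ \vp(dt)\ge 2d\,\vp(t)\ \text{ for some }d>1.
\end{align*}
Under $\tilde\Delta_2$, which is a standing assumption in \cite{Ha07}, one may take $k=1$ in the definition of $\hf$. For a convex function $\chi$, let $L^\chi$ be the Orlicz space of those $v$ with $\int_\T\chi(|v|/k)\,dm<\infty$ for some $k>0$, and let $L^\chi_+$ be its nonnegative cone. Hartmann settled the interpolation problem in two ranges.

\begin{theorem*}[\cite{Ha99}]
If $\vp$ satisfies $\tilde\Delta_2$ and $V_2$, then $\Int\hf$ consists of the sequences satisfying the Carleson condition.
\end{theorem*}

\begin{theorem*}[{\cite[Theorem 1.1]{Ha07}}]
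If $\vp$ satisfies $\Delta_2$, then $\Lambda\in\Int\hf$ if and only if $\vL\le P[w]$ for some $w\in L^\vp_+$. If $\nabla_2$ holds as well, another equivalent condition is
\begin{equation}\label{olddual}
 \sum c_\lambda\vL(\lambda)\le C\Big\|\sum c_\lambda P_\lambda\Big\|_{(L^\vp)^*}\quad\text{for all finite families }c_\lambda\ge0 .
\end{equation}
\end{theorem*}

The sufficiency of the majorant condition goes back to \cite[Theorem 9.1]{HMNT}. The first theorem concerns exponential growth of $\vp$, and the second at most polynomial growth. In \cite{Ha07} Hartmann asked what happens in between, for instance for $\vp(t)=e^{\sqrt t}$, and whether the Carleson condition can remain the right one beyond $\bigcup_{p>0}H^p$. He returned to the problem in \cite{Ha10}, where he bounded the multiplier algebra $\Mult(\hf)$ from above and below, and used unbounded multipliers to construct non-Carleson interpolating sequences for certain $\vp$. That paper gives no characterization, and it leaves the second question open, in particular for large spaces with $\Mult(\hf)=H^\infty$.

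We solve the problem for every strongly convex $\vp$. Replacing $\vp$ by $(\vp-\vp(0))_+$ does not change $\hf$, so \emph{we assume from now on that $\vp=0$ on $(-\infty,0]$}. Let $\vp'$ be the right derivative, and put
\[
 \tau(y)=\min\{t\ge0:\vp'(t)\ge y\},\qquad \Theta(y)=\vp(\tau(y)),\qquad y\ge0 .
\]
Thus $\Theta=\vp\circ(\vp')^{-1}$ whenever $\vp'$ is invertible. Finally, let
\[
 W_\vp=\Big\{w\ge0:\int_\T\vp(w-k)\,dm<\infty\text{ for some }k\ge0\Big\}.
\]
Here is our main result.

\begin{theorem}\label{main}
For every strongly convex function $\vp$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda\in\Int\hf$.
\item[(b)] For each $w\in W_\vp$ there is $\tilde w\in W_\vp$ with $P[w]+\vL\le P[\tilde w]$.
\item[(c)] $\hf|\Lambda=\{(a_\lambda):\log^+|a_\lambda|\le P[w](\lambda)\text{ on $\Lambda$ for some }w\in W_\vp\}$.
\item[(d)] For every summable family of numbers $c_\lambda\ge0$,
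\[
 \int_\T\Theta\Big(\sum_{\lambda\in\Lambda} c_\lambda P_\lambda\Big)dm<\infty
 \quad\Longrightarrow\quad
 \sum_{\lambda\in\Lambda} c_\lambda\log\frac1{|B_\lambda(\lambda)|}<\infty .
\]
\item[(e)] There are $\eps\in(0,1]$ and $C>0$ such that $\sum c_\lambda\vL(\lambda)\le C(1+\sum c_\lambda)$ for every finitely supported family $c_\lambda\ge0$ with $\int_\T\Theta(\sum c_\lambda P_\lambda)\,dm\le\eps$.
\end{itemize}
\end{theorem}

For $\vp(t)=e^{pt}$, $e^{t^\alpha}$ and $t^p$ (for large $t$), the function $\Theta(y)$ is comparable at infinity to $y$, $y(\log y)^{(1-\alpha)/\alpha}$ and $y^{p/(p-1)}$ respectively. In the first case every summable family is allowed in (d), and we get the Carleson condition. The next result says exactly when this happens.

\begin{theorem}\label{carleson}
The Carleson condition characterizes $\Int\hf$ if and only if $\vp$ satisfies $V_2$.
\end{theorem}

Since $V_2$ forces $\hf\subset H^p$ for some $p>0$, every Hardy-Orlicz space not contained in $\bigcup_{p>0}H^p$ has a non-Carleson interpolating sequence. This settles the question from \cite{Ha07}, and answers affirmatively Questions 1 and 2 in the introduction of \cite{Ha10}.

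We can also determine how far harmonic majorants go. Put
\[
 \kappa(t)=1+\frac{\vp(t)}{\vp'(t)}\quad(t\text{ large}),\qquad
 \psi(s)=\sup_{t\in\R}\big\{(s-1)\vp'(t)-\vp(t)\big\}\in[0,\infty]\quad(s\ge0).
\]
We say that $\kappa$ is \emph{almost increasing} if there are $A,t_0$ with $\kappa(t)\le A\kappa(T)$ whenever $t_0\le t\le T$.

\begin{theorem}\label{majorants}
For a strongly convex function $\vp$ the following are equivalent.
\begin{itemize}
\item[(i)] $\kappa$ is almost increasing.
\item[(ii)] A sequence $\Lambda$ belongs to $\Int\hf$ if and only if $\vL\le P[v]$ for some $v\in L^\psi_+$.
\item[(iii)] $\Int\hf=\Int\Mult(\hf)$.
\item[(iv)] There is a family $\mathcal F$ of positive harmonic functions such that a sequence $\Lambda$ belongs to $\Int\hf$ if and only if $\vL\le h$ for some $h\in\mathcal F$.
\end{itemize}
\end{theorem}

Condition (i) holds under $\Delta_2$, under $V_2$, and whenever $\log\vp$ is eventually concave. Under $\Delta_2$ we have $L^\psi=L^\vp$, so we recover the theorem of \cite{Ha07}, and $\nabla_2$ turns out to be unnecessary in \eqref{olddual} (Remark \ref{recover}). On the other hand, (i) can fail even under $\tilde\Delta_2$ (Remark \ref{irregular}). Hence no choice of a class of majorants extends the statement of \cite{Ha07} to all $\vp$.

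For subexponential growth the criterion becomes explicit.

\begin{corollary}\label{series}
Suppose that $\kappa$ is almost increasing, that $\psi$ is finite, and that $s\psi(s)\le\psi(Ds)$ for some $D>1$ and all large $s$. Then $\Lambda\in\Int\hf$ if and only if
\begin{equation}\label{sum}
 \sum_{\lambda\in\Lambda}(1-|\lambda|)\,\psi(\eps\vL(\lambda))<\infty\quad\text{for some }\eps>0 .
\end{equation}
In particular, if $0<\alpha<1$ and $\vp(t)=e^{t^\alpha}$ for large $t$, then $\Lambda\in\Int\hf$ if and only if
\[
 \sum_{\lambda\in\Lambda}(1-|\lambda|)\exp\Big(\eps\Big(\log\frac1{|B_\lambda(\lambda)|}\Big)^{\alpha/(1-\alpha)}\Big)<\infty\quad\text{for some }\eps>0 .
\]
For $\vp(t)=e^{\sqrt t}$ this reads $\sum(1-|\lambda|)\,|B_\lambda(\lambda)|^{-\eps}<\infty$ for some $\eps>0$.
\end{corollary}

Section \ref{HO} contains the preliminaries and identifies the multipliers. The necessity of (b) is proved in Section \ref{nec}. There a combinatorial lemma of Mills takes the place of both Hoffman's theorem and the dyadic decomposition used in \cite{Ha07}. Section \ref{trace} derives (c) from a theorem of Garnett, following \cite{HMNT}. In Section \ref{maj} we pass to (d) and (e). Dualizing a majorant problem is an idea from \cite{HMNT,Ha07}. The new point is to compare an arbitrary weight with the extremal weight of a given sum of Poisson kernels, which is where $\Theta$ comes from. Section \ref{ex} contains the examples that complete the proofs of Theorems \ref{carleson} and \ref{majorants}, and the proof of Corollary \ref{series}.

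\section{Hardy-Orlicz spaces and their multipliers}\label{HO}

We write $J(w)=\int_\T\vp(w)\,dm$. For a summable family $c=(c_z)$ of nonnegative numbers indexed by points of $\DD$, put
\[
 |c|=\sum c_z,\qquad g_c=\sum c_zP_z,\qquad \langle c,a\rangle=\sum c_z\,a(z).
\]
Then $\int_\T g_c\,dm=|c|$, and $\langle c,P[w]\rangle=\int_\T wg_c\,dm$ for $w\ge0$. Let $I_z$ be the arc centered at $z/|z|$ with $m(I_z)=1-|z|$ (and $I_0=\T$). We shall use that
\begin{equation}\label{kernel}
 P_z\gtrsim\frac1{1-|z|}\quad\text{on }I_z .
\end{equation}
The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are absolute.

Call a nonempty set $W$ of nonnegative integrable functions \emph{admissible} if $0\le v\le w\in W$ implies $v\in W$, and if $v,w\in W$ implies $\max(v,w)+1\in W$. Then
\[
 X(W)=\{f\in N^+:\log^+|f|\in W\}
\]
is a linear space, where $\log^+|f|$ refers to boundary values. It is stable under multiplication by $H^\infty$. For $w\in W$ it contains the outer function $F_w$ with $\log|F_w|=P[w]$. Every $f\in N^+$ satisfies $\log^+|f|\le P[\log^+|f|]$ in $\DD$. The set $W_\vp$ is admissible, and $\hf=X(W_\vp)$.

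We say that $y\ge0$ is a \emph{slope} of $\vp$ at $t\ge0$ if $\vp'(t-)\le y\le\vp'(t)$. In that case
\begin{equation}\label{slope}
 \vp(s)\ge\vp(t)+y(s-t),\quad s\in\R,\qquad\text{and in particular}\quad\vp(t)\le ty .
\end{equation}
Every $y\ge0$ is a slope at each point of $[\tau(y),\tau(y+)]$. The functions $\tau$ and $\Theta$ are nondecreasing, left continuous and unbounded. Also $\Theta(0+)=0$, since $\Theta(y)\le y\tau(y)$.

\begin{lemma}\label{extremal}
Let $\eps>0$ and let $c\ne0$ be finitely supported. After multiplying $c$ by a suitable positive constant, there is a bounded function $w_c\ge0$ such that $g_c(\zeta)$ is a slope of $\vp$ at $w_c(\zeta)$ for every $\zeta\in\T$, and
\[
 \int_\T\Theta(g_c)\,dm\le J(w_c)=\eps .
\]
\end{lemma}

\begin{proof}
Since $g_c$ is continuous and positive, $k\mapsto\int\Theta(kg_c)\,dm$ is finite, nondecreasing and left continuous, with limits $0$ at $0$ and $\infty$ at $\infty$. Multiply $c$ by the largest $k$ for which this integral is at most $\eps$. Then $J(\tau(g_c))\le\eps\le J(\tau(g_c+))$. By continuity, some convex combination $w_c$ of $\tau(g_c)$ and $\tau(g_c+)$ has $J(w_c)=\eps$.
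\end{proof}

The function $\psi$ is convex, nondecreasing and lower semicontinuous. It vanishes on $[0,1]$, and $\psi(s)/s\to\infty$ because $\vp'$ is unbounded. It describes the multipliers, for which upper and lower bounds were given in \cite{Ha10}. Related descriptions of multipliers between Orlicz spaces defined by Young functions can be found in \cite{LT}.

\begin{proposition}\label{mult}
Let $V=\{v\ge0:v+W_\vp\subset W_\vp\}$. Then $V=L^\psi_+$ and $\Mult(\hf)=X(L^\psi_+)$.
\end{proposition}

\begin{proof}
The set $V$ contains the nonnegative constants, and is stable under sums and under passing to smaller nonnegative functions. If $F$ is a multiplier, then $F\in\hf$, and for $w\in W_\vp$ we have
\[
 w+\log^+|F|=\max(w,\log^+|FF_w|)\in W_\vp .
\]
So $\Mult(\hf)\subset X(V)$, and the reverse inclusion is clear. It remains to identify $V$.

Suppose that $v\ge0$ and $\int\psi(v/k)\,dm<\infty$. Put $h=\frac12(v/k-1)_+$. For every $t$,
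\[
 \vp(t+h)-\vp(t)\le h\vp'(t+h)\le\tfrac12\big(\vp(t+h)+\psi(v/k)\big),
\]
so $\vp(t+h)\le2\vp(t)+\psi(v/k)$. Hence $h\in V$, and $v\in V$ because $v\le k(2h+1)$.

Now let $v\ge0$ be finite a.e.\ and not in $L^\psi$. Fix $n\ge1$, so that $\int\psi(4^{-n}v)\,dm=\infty$. The supremum defining $\psi$ can be taken over rational $t$. By monotone convergence there is therefore a simple function $w_n\ge0$ such that $q_n=(4^{-n}v-1)\vp'(w_n)$ satisfies $\int(q_n-\vp(w_n))_+\,dm\ge1$. Choose $E_n\subset\{q_n>\vp(w_n)\}$ with $\int_{E_n}q_n\,dm=2^{-n}$. Then $w=\sup_n w_n1_{E_n}$ satisfies $J(w)\le1$. On $E_n$ we have, by \eqref{slope},
\[
 \vp(w+v-4^n)\ge\vp(w_n+v-4^n)\ge(v-4^n)\vp'(w_n)=4^nq_n .
\]
Thus $J(w+v-4^n)\ge2^n$ for all $n$, and so $J(w+v-k)=\infty$ for all $k$. Hence $v\notin V$.
\end{proof}

\section{Necessary condition}\label{nec}

The following is Mills' lemma \cite[Chapter X, \S1]{Ga}, which is usually applied to $H^\infty$-interpolating sequences. No separation is needed, as the short proof shows.

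\begin{lemma}\label{mills}
Every Blaschke sequence $\Lambda$ has a partition $\Lambda=\Lambda_1\cup\Lambda_2$ such that
\[
 \log\frac1{|B_{\Lambda\setminus\Lambda_i}(\lambda)|}\ge\frac12\vL(\lambda),\qquad\lambda\in\Lambda_i,\quad i=1,2 .
\]
\end{lemma}

\begin{proof}
Put $G(\lambda,\mu)=-\log|b_\mu(\lambda)|$ for $\lambda\ne\mu$, and $G(\lambda,\lambda)=0$. This matrix is symmetric and nonnegative, with finite row sums $\vL(\lambda)$. For a finite set $F\subset\Lambda$, choose signs $\sigma_\lambda=\pm1$ minimizing $\sum_{\lambda,\mu\in F}\sigma_\lambda\sigma_\mu G(\lambda,\mu)$. Changing one sign cannot lower the sum, so
\[
 \sigma_\lambda\sum_{\mu\in F}\sigma_\mu G(\lambda,\mu)\le0,\qquad\lambda\in F .
\]
Let $F$ increase to $\Lambda$, along a subsequence on which each sign is eventually constant. By dominated convergence the inequalities hold with $F=\Lambda$. Partition $\Lambda$ according to the signs.
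\end{proof}

\begin{proposition}\label{necessity}
Let $W$ be admissible and $\Lambda\in\Int X(W)$. Then
\begin{equation}\label{shift}
 \text{for each $w\in W$ there is $\tilde w\in W$ with }P[w]+\vL\le P[\tilde w].
\end{equation}
\end{proposition}

\begin{proof}
Take the partition of Lemma \ref{mills}, and let $w\in W$. Since the trace is ideal, there are $f_1,f_2\in X(W)$ with $f_i=F_w$ on $\Lambda_i$ and $f_i=0$ on $\Lambda\setminus\Lambda_i$. The quotient $f_i/B_{\Lambda\setminus\Lambda_i}$ is in $N^+$ and has the same boundary modulus as $f_i$. For $\lambda\in\Lambda_i$ this gives
\[
 P[w](\lambda)+\tfrac12\vL(\lambda)\le\log\Big|\frac{f_i(\lambda)}{B_{\Lambda\setminus\Lambda_i}(\lambda)}\Big|\le P[\log^+|f_i|](\lambda).
\]
So $P[w]+\frac12\vL\le P[w_1]$, where $w_1=\max_i\log^+|f_i|\in W$. Repeat the argument with $w_1$ in place of $w$.
\end{proof}

\section{The trace spaces}\label{trace}

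We need the following special case of a theorem of Garnett \cite{Ga77}.

\begin{theorem*}[Garnett]
If $\Lambda$ is a Blaschke sequence and $|a_\lambda|\le|B_\lambda(\lambda)|^2$ for all $\lambda\in\Lambda$, then $(a_\lambda)\in H^\infty|\Lambda$.
\end{theorem*}

\begin{proposition}\label{lattice}
Let $W$ be admissible, and let $l_W$ be the space of sequences $(a_\lambda)$ such that $\log^+|a_\lambda|\le P[w](\lambda)$ on $\Lambda$ for some $w\in W$. Then
\[
 \Lambda\in\Int X(W)\iff\eqref{shift}\iff X(W)|\Lambda=l_W .
\]
\end{proposition}

\begin{proof}
The space $l_W$ is ideal and contains $X(W)|\Lambda$. In view of Proposition \ref{necessity}, it suffices to show that \eqref{shift} implies $l_W\subset X(W)|\Lambda$. Let $\log^+|a_\lambda|\le P[w](\lambda)$ with $w\in W$. Two applications of \eqref{shift} give $\tilde w\in W$ with $P[w]+2\vL\le P[\tilde w]$. Then $|a_\lambda/F_{\tilde w}(\lambda)|\le|B_\lambda(\lambda)|^2$, so these quotients are interpolated by some $f\in H^\infty$. The function $fF_{\tilde w}\in X(W)$ interpolates $(a_\lambda)$.
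\end{proof}

Taking $W=W_\vp$ proves the equivalence of (a), (b) and (c) in Theorem \ref{main}. Now take $W=L^\psi_+$, which is stable under addition. Together with Proposition \ref{mult} we obtain, for every $\vp$,
\begin{equation}\label{intmult}
 \Lambda\in\Int\Mult(\hf)\iff\vL\le P[v]\text{ for some }v\in L^\psi_+\ \Longrightarrow\ \Lambda\in\Int\hf .
\end{equation}

\section{Harmonic majorants}\label{maj}

The next lemma is a version of \cite[Theorem 1.2]{Ha07} in which weak compactness in $L^1$ replaces reflexivity.

\begin{lemma}\label{duality}
Let $\chi:[0,\infty)\to[0,\infty]$ be convex and lower semicontinuous, with $\chi(0)=0$ and $\chi(s)/s\to\infty$. Let $\eps>0$ and $K=\{w\ge0:\int_\T\chi(w)\,dm\le\eps\}$. Let $a$ be a real function on a set $E\subset\DD$. Suppose that for every nonzero finitely supported family $c\ge0$ on $E$ there is $w\in K$ with $\langle c,a\rangle\le\int_\T wg_c\,dm$. Then there is $w\in K$ with $a\le P[w]$ on $E$.
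\end{lemma}

\begin{proof}
The set $K$ is convex, closed in $L^1$ by Fatou's lemma, and uniformly integrable. Hence it is weakly compact. For a finite set $F\subset E$, the set
\[
 \{x\in\R^F:x\le P[w]\text{ on $F$ for some }w\in K\}
\]
is therefore closed and convex. If it did not contain $a|F$, a linear functional would strictly separate $a|F$ from it. The coefficients $c_z$ of this functional would have to be nonnegative, contrary to the hypothesis. So the weakly closed sets $\{w\in K:P[w](z)\ge a(z)\}$, $z\in E$, have the finite intersection property, and thus a common point.
\end{proof}

The hypothesis of the lemma is homogeneous in $c$. When checking it we may therefore normalize $c$ as in Lemma \ref{extremal}.

\begin{proof}[End of the proof of Theorem \ref{main}]
(b)$\Rightarrow$(d). Let $c$ be summable with $\int\Theta(g_c)\,dm<\infty$, and put $w=\tau(g_c)$. Then $J(w)<\infty$. By (b) there are $k\ge0$ and $w_1\ge0$ with $J(w_1)<\infty$ and $P[w]+\vL\le k+P[w_1]$. Hence $\vL\le k+P[(w_1-w)_+]$. Since $g_c$ is a slope at $w$, \eqref{slope} gives $(w_1-w)_+g_c\le\vp(w_1)$. Therefore
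\[
 \langle c,\vL\rangle\le k|c|+J(w_1)<\infty .
\]

(d)$\Rightarrow$(e). If (e) fails, there are finitely supported families $c^n$, $n\ge1$, with
\[
 \int_\T\Theta(g_{c^n})\,dm\le2^{-n},\qquad\langle c^n,\vL\rangle\ge2^n(1+|c^n|).
\]
After dividing $c^n$ by $1+|c^n|$, the first inequality persists, $|c^n|\le1$, and $\langle c^n,\vL\rangle\ge2^n$. The family $c=\sum2^{-n}c^n$ is summable, and $\langle c,\vL\rangle=\infty$. Wherever $g_c$ is finite, it is a weighted mean of the $g_{c^n}$, hence not larger than one of them. So $\Theta(g_c)\le\sum_n\Theta(g_{c^n})$ a.e., and (d) fails.

(e)$\Rightarrow$(b). Put $\eta=\eps/(2C)$ and let $w\in W_\vp$. By dominated convergence, $w_0=(w-k)_+$ satisfies $J(w_0)\le\eps/2$ for a large enough $k$. Consider on $\Lambda$ the function
\[
 a=P[w_0]+\eta\vL-\eps/2 .
\]
Let $c\neq0$ be finitely supported on $\Lambda$, and let $c$, $w_c$ be as in Lemma \ref{extremal}. By (e),
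\[
 \langle c,a\rangle\le\int_\T w_0g_c\,dm+\eta C(1+|c|)-\frac\eps2|c|=\int_\T w_0g_c\,dm+\frac\eps2 .
\]
Since $g_c$ is a slope at $w_c$, \eqref{slope} gives
\[
 \int_\T(w_c-w_0)g_c\,dm\ge J(w_c)-J(w_0)\ge\frac\eps2 .
\]
Thus $\langle c,a\rangle\le\int w_cg_c\,dm$, with $J(w_c)=\eps$. Lemma \ref{duality} with $\chi=\vp$ yields $w_1\ge0$ with $J(w_1)\le\eps$ and $a\le P[w_1]$ on $\Lambda$. Consequently
\[
 P[w]+\eta\vL\le P[w_1+k+\eps/2],\qquad w_1+k+\eps/2\in W_\vp .
\]
Since $\eta$ does not depend on $w$, we obtain (b) by repeating this step $\lceil1/\eta\rceil$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{majorants}, {\rm(i)}$\Rightarrow${\rm(ii)}$\Leftrightarrow${\rm(iii)} and {\rm(ii)}$\Rightarrow${\rm(iv)}]
The equivalence of (ii) and (iii) is contained in \eqref{intmult}, and (ii) obviously implies (iv). Assume (i), with $t_0>0$, $\vp'(t_0)>0$ and, as we may, $A\ge1+t_0$. By \eqref{intmult} we only have to find a majorant when $\Lambda\in\Int\hf$.

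Take $\eps$ and $C$ from (e). For $c$ and $w_c$ as in Lemma \ref{extremal}, put
\[
 v_c=1+\frac{\vp(w_c)}{g_c}.
\]
Then $\int v_cg_c\,dm=|c|+\eps$, so (e) gives
\begin{equation}\label{test}
 \langle c,\vL\rangle\le\frac C\eps\int_\T v_cg_c\,dm .
\end{equation}
We claim that $\psi(v_c/A)\le\vp(w_c)$ at every point of $\T$. If $w_c\le t_0$, then $v_c\le1+t_0\le A$ by \eqref{slope}, and $\psi(v_c/A)=0$. If $w_c>t_0$, put $s=v_c/A$ and distinguish two cases in the supremum defining $\psi(s)$.
\begin{itemize}
\item For $t<w_c$ we have $\vp'(t)\le g_c$, so $(s-1)\vp'(t)\le(v_c-1)g_c=\vp(w_c)$.
\item For $t\ge w_c$ we have $v_c\le\kappa(w_c-)\le A\kappa(t)$, so $(s-1)\vp'(t)-\vp(t)\le0$.
\end{itemize}
This proves the claim, and hence $\int\psi(v_c/A)\,dm\le\eps$. By \eqref{test}, Lemma \ref{duality} applies with $\chi=\psi$ and $a=\eps\vL/(AC)$. It gives $\vL\le P[v]$ with $v\in L^\psi_+$.
\end{proof}

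\begin{remark}\label{recover}
Under $\Delta_2$ we have $\vp(t)\le t\vp'(t)\le C\vp(t)$ for large $t$, so $\kappa$ is almost increasing. Taking $t=s/4$ in the definition of $\psi$ gives $\psi(s)\ge\vp(s/4)$ for $s\ge2$. For large $s$ only the values $t\le Cs$ contribute, so $\psi(s)\le s\vp'(Cs)\le\vp((C+1)s)$. Hence $L^\psi=L^\vp$, and (ii) is the criterion of \cite{Ha07}. Moreover, Lemma \ref{duality} with $\chi=\vp$ and $\eps=1$ shows that \eqref{olddual} implies the existence of a majorant $P[w]$ with $w\in L^\vp_+$. The converse is immediate. Neither direction uses $\nabla_2$.
\end{remark}

\section{Examples}\label{ex}

\subsection{The Carleson condition}
As in \cite[Example 9.2]{HMNT} and \cite{Ha10}, our examples consist of pairs of nearby points.

\begin{lemma}\label{pairs}
Let $Z$ satisfy the Carleson condition. There is $M\ge2$ with the following property. Let $Z_0\subset Z$, and for each $z\in Z_0$ let $s_z\ge M$ and choose $\tilde z$ with $|b_z(\tilde z)|=e^{-s_z}$. Then $\Lambda=\{z,\tilde z:z\in Z_0\}$ is a Blaschke sequence of distinct points, and
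\[
 s_z\le\vL(\lambda)\le s_z+M,\qquad\lambda\in\{z,\tilde z\}.
\]
\end{lemma}

\begin{proof}
Write $-\log|b_\mu(\lambda)|=\log\coth d(\lambda,\mu)$, where $d$ is the hyperbolic distance. Distinct points of $Z$ are at distance at least some $d_0>0$, and $d(z,\tilde z)\le d_0/4$ if $M$ is large. For $x\ge d_0$ we have $\log\coth(x-d_0/2)\le C(d_0)\log\coth x$. So the partner of $\lambda$ contributes $s_z$ to $\vL(\lambda)$, and all other points together contribute at most $2C(d_0)\sup\vp_Z$. Take $M$ larger than this number.
\end{proof}

\begin{lemma}\label{sparse}
Suppose that $\vp(t_{n+1})\ge2\vp(t_n)\ge4$ for $n\ge1$, and that
\[
 s_n:=2^{-n}\frac{\vp(t_n)}{\vp'(t_n)}\longrightarrow\infty .
\]
Put $z_n=1-1/\vp(t_n)$. Then there is $\Lambda\in\Int\hf$ such that $z_n\in\Lambda$ and $\vL(z_n)\ge s_n$ for all large $n$.
\end{lemma}

\begin{proof}
The sequence $(z_n)$ satisfies the Carleson condition. Apply Lemma \ref{pairs} to its tail, with the numbers $s_n$, to obtain $\Lambda$. We verify (d). Let $c$ be summable with $\int\Theta(g_c)\,dm<\infty$. By \eqref{kernel} and Harnack's inequality, there is $\theta>0$ such that $g_c\ge\theta c_\lambda\vp(t_n)$ on $I_{z_n}$ for $\lambda\in\{z_n,\tilde z_n\}$. Hence
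\[
 \frac{\Theta(\theta c_\lambda\vp(t_n))}{\vp(t_n)}\le\int_{I_{z_n}}\Theta(g_c)\,dm\longrightarrow0 .
\]
For large $n$ this forces $\tau(\theta c_\lambda\vp(t_n))<t_n$, and so $\theta c_\lambda\vp(t_n)\le\vp'(t_n)$. Thus $c_\lambda\vL(\lambda)\le2^{-n}/\theta+Mc_\lambda$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carleson}]
First, $V_2$ is equivalent to the boundedness of $\vp/\vp'$ at infinity. Indeed, $\vp(t)\le a\vp'(t)$ implies $\vp(t+a)\ge2\vp(t)$. Conversely, $V_2$ gives $\vp(t)/2\le\vp(t)-\vp(t-a)\le a\vp'(t)$ for large $t$.

The Carleson condition always implies (d). If $\vp/\vp'$ is bounded at infinity, then $\Theta(y)=O(1+y)$, because $\vp'(\tau(y)-)\le y$. In this case (d) says that $\langle c,\vL\rangle<\infty$ for every summable $c$, which means that $\vL$ is bounded. If $\vp/\vp'$ is unbounded at infinity, choose rapidly increasing $t_n$ with $\vp(t_n)/\vp'(t_n)\ge4^n$. Lemma \ref{sparse} then provides $\Lambda\in\Int\hf$ with $\vL$ unbounded.
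\end{proof}

\subsection{Spaces with no description by majorants}
The following proposition shows that (iv) implies (i), and so completes the proof of Theorem \ref{majorants}.

\begin{proposition}
Suppose that $\kappa$ is not almost increasing. Then there is $\Lambda\in\Int\hf$ with the following property: for every positive harmonic function $h\ge\vL$ there is a Blaschke sequence $\Lambda'\notin\Int\hf$ with $\vp_{\Lambda'}\le h$.
\end{proposition}

\begin{proof}
Choose inductively $t_n<T_n$ with $\vp(t_{n+1})\ge2\vp(t_n)\ge4$ and $\kappa(t_n)\ge2\cdot8^n\kappa(T_n)$. In the notation of Lemma \ref{sparse},
\begin{equation}\label{gap}
 s_n=2^{-n}(\kappa(t_n)-1)\ge4^n\kappa(T_n).
\end{equation}
Let $\Lambda$ be given by that lemma. Let $h=P[\nu]\ge\vL$, where $\nu$ is a positive measure on $\T$. Then $h(z_n)\ge s_n$ for large $n$, and we consider only such $n$.

\emph{Step 1: an arc on which $\nu$ is large.} Put $y_n=\vp'(T_n)$, and divide $\T$ into $\lceil2^n(\vp(T_n)+y_n)\rceil$ equal half-open arcs. Their measure is at most $1/\vp(t_n)=1-z_n$, so $P_{z_n}$ varies by a bounded factor on each of them. Since $\int P_{z_n}\,dm=1$, one of these arcs, say $E_n$, has $\nu(E_n)\gtrsim h(z_n)m(E_n)$. Recalling that $\vp(T_n)+y_n=y_n\kappa(T_n)$, we have
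\begin{equation}\label{arc}
 \nu(E_n)\gtrsim s_nm(E_n),\qquad\vp(T_n)m(E_n)\le2^{-n},\qquad y_nm(E_n)\asymp\frac{2^{-n}}{\kappa(T_n)} .
\end{equation}

\emph{Step 2: a layer of points above $E_n$.} Divide $E_n$ into equal arcs of a small measure $\ell_n$, and let $Z_n$ be the set of points $z$ for which $I_z$ is one of these arcs (up to endpoints). By \eqref{kernel},
\begin{equation}\label{layer}
 \sum_{z\in Z_n}\ell_nh(z)\gtrsim\nu(E_n)\gtrsim s_nm(E_n).
\end{equation}
By Harnack's inequality there is an absolute $\theta\in(0,1)$ such that
\[
 \theta\ell_nP_z(\zeta)\le\int_{I_z}P_{(1-\ell_n)\xi}(\zeta)\,dm(\xi),\qquad z\in Z_n,\ \zeta\in\T .
\]
Put $c^n_z=\theta y_n\ell_n$ for $z\in Z_n$. Then $|c^n|\le1$, and
\[
 g_{c^n}(\zeta)\le y_nP[1_{E_n}]\big((1-\ell_n)\zeta\big).
\]
Hence $\Theta(g_{c^n})\le\Theta(y_n)\le\vp(T_n)$ everywhere. Also $\Theta(g_{c^n})\to0$ off $\overline{E_n}$ as $\ell_n\to0$, since $\Theta(0+)=0$. By dominated convergence and \eqref{arc}, we can fix $\ell_n$ so small that
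\begin{equation}\label{small}
 \int_\T\Theta(g_{c^n})\,dm\le2^{1-n}.
\end{equation}

\emph{Step 3: the sequence $\Lambda'$.} Since $m(E_n)\to0$, there is an infinite set $S$ of indices such that $m(E_{n'})\le\ell_n/2$ whenever $n<n'$ belong to $S$. The sequence $Z=\bigcup_{n\in S}Z_n$ is separated. Moreover $\sum_{z\in Z}(1-|z|)\delta_z$ is a Carleson measure. Indeed, a Carleson box of height $\ell$ meets only layers with $\ell_n\le\ell$. The first such layer contributes $O(\ell)$, and the later ones contribute at most $\sum_{n'\in S,\,n'>n}m(E_{n'})\le\ell_n\le\ell$. So $Z$ satisfies the Carleson condition \cite[Chapter VII, Theorem 1.1]{Ga}.

Let $M$ be as in Lemma \ref{pairs}. Apply that lemma with $Z_0=\{z\in Z:h(z)\ge4M\}$ and $s_z=h(z)/4$, and call the resulting sequence $\Lambda'$. Since $e^{-M}<1/3$, Harnack's inequality gives $h(\tilde z)\ge h(z)/2$. At both $z$ and $\tilde z$ we have $\vp_{\Lambda'}\le s_z+M\le h(z)/2$. Therefore $\vp_{\Lambda'}\le h$ on $\Lambda'$.

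Finally, let $\hat c^n$ be the restriction of $c^n$ to $Z_0$, for $n\in S$. It still satisfies \eqref{small} and $|\hat c^n|\le1$. As $h/4-M<0$ on $Z\setminus Z_0$, and $s_n\to\infty$, the estimates \eqref{layer}, \eqref{arc} and \eqref{gap} give for large $n\in S$
\[
 \langle\hat c^n,\vp_{\Lambda'}\rangle\ge\theta y_n\sum_{z\in Z_n}\ell_n\Big(\frac{h(z)}4-M\Big)\gtrsim s_ny_nm(E_n)\gtrsim2^n .
\]
So $\Lambda'$ violates (e), and $\Lambda'\notin\Int\hf$.
\end{proof}

\begin{remark}\label{irregular}
Let $\vp(t)=t$ on $[0,1]$, and continue $\vp$ affinely on $[2^n,2^{n+1}]$ with slope $\vp(2^n)$, for $n=0,1,\dots$. This function is strongly convex. It satisfies $\tilde\Delta_2$ because $\vp'\le\vp$ on $[1,\infty)$. Also $\log\vp(t)=O(\log^2t)$, so $\hf\supset\bigcup_{p>0}H^p$. On $[2^n,2^{n+1})$ we have $\kappa(t)=2+t-2^n$, so $\kappa$ is unbounded and not almost increasing. Taking $t=2^n$ shows that $\psi(s)=\infty$ for $s>2$. Thus $\Mult(\hf)=H^\infty$, yet $\hf$ has non-Carleson interpolating sequences, and no family of harmonic majorants describes $\Int\hf$.
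\end{remark}

\subsection{Subexponential growth}

\begin{proof}[Proof of Corollary \ref{series}]
We use Theorem \ref{majorants}(ii). If \eqref{sum} holds, put $v=\sup_\lambda\vL(\lambda)1_{I_\lambda}$. Then $\int\psi(\eps v)\,dm$ is at most the sum in \eqref{sum}, and $\vL\lesssim P[v]$ by \eqref{kernel}. So $\Lambda\in\Int\hf$.

Conversely, let $\vL\le P[v]$ with $v\in L^\psi_+$. For $s\ge1$ put $\Lambda^s=\{\lambda:s\le\vL(\lambda)<2s\}$. We first show that
\begin{equation}\label{vitali}
 \sum_{\lambda\in\Lambda^s}(1-|\lambda|)\lesssim s\,m\Big(\bigcup_{\lambda\in\Lambda^s}I_\lambda\Big).
\end{equation}
From a finite set $F\subset\Lambda^s$ select, by decreasing length, points whose arcs $I_\lambda$ are disjoint, in such a way that each $I_\mu$, $\mu\in F$, meets a selected arc $I_\lambda$ which is at least as long. For such a pair with $\mu\ne\lambda$ we have $|1-\bar\mu\lambda|\lesssim1-|\lambda|$, so
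\[
 \log\frac1{|b_\mu(\lambda)|}\ge\frac{(1-|\mu|^2)(1-|\lambda|^2)}{2|1-\bar\mu\lambda|^2}\gtrsim\frac{1-|\mu|}{1-|\lambda|}.
\]
Hence the points $\mu$ attached to $\lambda$, including $\lambda$ itself, satisfy
\[
 \sum(1-|\mu|)\lesssim(1+\vL(\lambda))(1-|\lambda|)\lesssim s\,m(I_\lambda).
\]
Summing over the selected points proves \eqref{vitali}.

On $I_\lambda$, $\lambda\in\Lambda^s$, the Hardy-Littlewood maximal function of $v$ is $\gtrsim P[v](\lambda)\ge s$. The weak type inequality and \eqref{vitali} therefore give an absolute constant $C_1$ with
\[
 \sum_{\lambda\in\Lambda^s}(1-|\lambda|)\lesssim\int_{\{C_1v\ge s\}}v\,dm .
\]
Let $\eps\le1$, so that points with $\vL<1$ do not contribute to \eqref{sum}. Summing over $s=2^j$, $j\ge0$, and using $\psi(x/2)\le\psi(x)/2$, we get
\[
 \sum_{\lambda\in\Lambda}(1-|\lambda|)\psi(\eps\vL(\lambda))\lesssim\int_\T v\sum_{j:\,2^j\le C_1v}\psi(2^{j+1}\eps)\,dm\lesssim\int_\T v\,\psi(2C_1\eps v)\,dm .
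\]
The last integral is finite for small $\eps$, because $v\in L^\psi$ and $s\psi(s)\le\psi(Ds)$ for large $s$.

Finally, let $\vp(t)=e^{t^\alpha}$ for large $t$, up to an additive constant, and put $\beta=\alpha/(1-\alpha)$. Then $\kappa(t)\sim t^{1-\alpha}/\alpha$ is almost increasing. For large $s$, the expression $(s-1)\vp'(t)-\vp(t)$ is positive only when $t=O(s^{1/(1-\alpha)})$. It is at least $\vp(t)$ when $t$ is a small fixed multiple of $s^{1/(1-\alpha)}$. Hence there are $c_1,c_2>0$ such that
\[
 \exp(c_1s^\beta)\le\psi(s)\le\exp(c_2s^\beta)\qquad\text{for large }s .
\]
The hypotheses of the corollary are thus satisfied. Since $\Lambda$ is a Blaschke sequence, \eqref{sum} takes the stated form.
\end{proof}

\end{document}
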